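\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\title{Completed Fox Derivatives and Groups Defined by One Basic Commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that a one-relator group whose relator is a basic commutator is residually torsion-free nilpotent. This answers a question of Baumslag. The result holds for the commutators of every Hall set, for all left-normed commutators in the generators, and for all iterated commutators in which some generator occurs only once. The proof applies Mikhovich's argument for rational asphericity, which combines completed Fox derivatives with the domain property of completed group algebras, to a proper quotient of the group. Under a saturation condition on the Fox derivatives, it shows that the group is residually torsion-free nilpotent whenever the quotient and the kernel are. We verify the condition for commutator relators and control the kernels by cellular collapses and Lazard elimination. We also obtain a necessary and sufficient criterion for an arbitrary one-relator group to be residually torsion-free nilpotent.
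\end{abstract}
\noindent\textbf{Keywords:} one-relator groups, basic commutators, residual nilpotence, Fox calculus, prounipotent completion.

\section{Introduction and main results}
Baumslag's problem on basic commutators \cite{baumslag,bm} asks whether a group defined by a single basic commutator is residually torsion-free nilpotent. By Labute's theorem \cite{labute}, the lower central factors of such a group are free abelian, so the issue is the intersection of the lower central series. Baumslag and Mikhailov \cite{bm} gave a positive answer for the hydra groups \(\langle a,t\mid[a,t,\ldots,t]\rangle\) and certain generalizations of them. They also found a group defined by two basic commutators that is not residually torsion-free nilpotent. We solve the one-relator problem in general; we know of no earlier solution.

Let \(F\) be free on a finite set \(X=\{x_1,\ldots,x_d\}\), and let \(G_r=\langle X\mid r\rangle\) for \(r\in F\). Our conventions are \(a^b=b^{-1}ab\), \([a,b]=a^{-1}a^b\) and \([a,b,c]=[[a,b],c]\). For any group \(G\), put
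\[
\bar\gamma_nG=\{g\in G: g^e\in\gamma_nG\text{ for some }e\ge1\},
\qquad \tau(G)=\bigcap_n\bar\gamma_nG.
\]
Then \(G\) is residually torsion-free nilpotent exactly when \(\tau(G)=1\). A \emph{proper power} is an element \(g^e\) with \(e\ge2\); the identity counts as one.

A \emph{bracket} on \(X\) is a letter of \(X\) or a formal expression \([s,t]\) in two brackets. Its \emph{length} is the number of occurrences of letters. We use the same symbol for its value in \(F\). A \emph{Hall bracket} is a bracket whose set of subbrackets has a total order such that every subbracket \([s,t]\) satisfies
\begin{enumerate}[label=(H\arabic*)]
\item \(t<s\) and \(t<[s,t]\);
\item if \(s=[s',s'']\), then \(s''\le t\).
\end{enumerate}
Every basic commutator is a Hall bracket. So is every member of a Hall set in the sense of \cite[Chapter~4]{reutenauer}, after the order is reversed.

\begin{theorem}\label{main}
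The group \(G_r\) is residually torsion-free nilpotent in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(r\) is a Hall bracket, for example a basic commutator;
\item \(r=[t_1,t_2,\ldots,t_k]\), where \(t_1,\ldots,t_k\in X\) are arbitrary;
\item \(r\) is a bracket in which some generator occurs exactly once.
\end{enumerate}
\end{theorem}
These groups are therefore bi-orderable and, by \cite{gruenberg}, residually finite \(p\)-groups for every prime \(p\). In particular they are Hopfian. Parts (b) and (c) are proved in Section~\ref{free}, and part (a) in Section~\ref{hall}.

No hypothesis on the leading Lie term of the relator can give this conclusion. If \(g\) does not commute with \(r\), the word \(r^{-1}[r,r^g]\) has the same leading term as \(r^{-1}\), but it defines a group that is not residually finite \cite{bmt}. We use the full Fox derivatives instead.

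Let \(H\) be a quotient of \(F\), let \(I\) be the augmentation ideal of \(\Q H\), and put
\[
\Lambda_H=\varprojlim_n\Q H/I^n,\qquad
D_H(r)=\bigl(\overline{\partial r/\partial x_i}\bigr)_{i=1}^d\in(\Q H)^d.
\]
Here \(r-1=\sum_i(\partial r/\partial x_i)(x_i-1)\), and the bar denotes the image in \(\Q H\). If \(\tau(H)=1\), then \(\Q H\) embeds in \(\Lambda_H\) (Lemma~\ref{cosets}). In this case we call the row \(D_H(r)\) \emph{saturated} if it is nonzero and
\[
\lambda\in\Lambda_H,\quad\lambda D_H(r)\in(\Q H)^d
\quad\Longrightarrow\quad\lambda\in\Q H.
\]

\begin{theorem}\label{criterion}
Let \(M\) be a normal subgroup of \(G_r\), with quotient \(H\). If \(\tau(H)=1\) and \(D_H(r)\) is saturated, then \(\tau(G_r)=\tau(M)\).
\end{theorem}
The idea comes from Mikhovich's proof of rational asphericity \cite[Proposition~2.5]{mikhovich}: a nonzero Fox row defines an injective operator, because the completed algebra is a domain. He applies this over \(\Lambda_{G_r}\). Over \(\Lambda_H\), it shows that the kernel of the map between the prounipotent completions of \(G_r\) and \(H\) has no second cohomology. Saturation shows that this kernel detects all of \(H_1(M;\Q)\).

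For a commutator relator, saturation follows from a condition on one of its two entries.
\begin{theorem}\label{step}
Let \(u,v\in F\), with \(u\ne1\). Suppose that \(\tau(G_u)=1\) and that \(v\) is not a proper power in \(G_u\). Then
\[
\tau(G_{[u,v]})=\tau(M),\qquad\text{where }M=\ker(G_{[u,v]}\to G_u).
\]
\end{theorem}
This is the inductive step in all three parts of Theorem~\ref{main}. The same method characterizes the property for arbitrary relators.

\begin{theorem}\label{characterization}
Let \(r\ne1\) be cyclically reduced, and put \(H=G_r/\tau(G_r)\). Then \(G_r\) is residually torsion-free nilpotent if and only if \(D_H(r)\) is saturated and no nonempty proper subword of \(r\) is trivial in \(H\).
\end{theorem}

Several other ingredients have earlier sources. The passage from homology to central series follows Stallings \cite{stallings}. Jaikin-Zapirain and Morales \cite{jm} also prove residual nilpotence through module-theoretic conditions on augmentation ideals. The collapsing argument of Section~\ref{free} iterates the maximum--minimum criterion of \cite{brown} in the manner of Howie's towers \cite{howie}; Fisher and Klinge \cite{fk} prove related freeness theorems. Section~\ref{hall} uses the Magnus--Moldavanskii splitting of a one-relator group, written in the generators given by Lazard elimination.

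We do not decide whether Theorem~\ref{main} extends to every bracket.

\section{The Fox-operator argument}\label{fox}
\subsection{Completions and the Fox resolution}
For a finitely generated group \(H\), let \(\widehat H\) be its prounipotent completion over \(\Q\). It is the inverse limit of the unipotent groups attached by Malcev to the quotients \(H/\bar\gamma_nH\). The kernel of \(H\to\widehat H(\Q)\) is \(\tau(H)\). The linearly compact algebra \(\Lambda_H\) is dual to the coordinate ring \(\OO(\widehat H)\); see \cite[Appendix~A]{quillenrational}.

The next lemma is contained in \cite[Lemma~2.4, Proposition~2.5 and Lemma~A.1]{mikhovich}. We recall the argument.

\begin{lemma}\label{domain}
For every finitely generated group \(H\), the algebra \(\Lambda_H\) is a domain. If \(G=G_r\) with \(r\ne1\), then \(D_G(r)\) has nonzero image in \(\Lambda_G^d\), and the sequence
\begin{equation}\label{resolution}
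0\longrightarrow\Lambda_G\xrightarrow{\lambda\mapsto\lambda D_G(r)}\Lambda_G^d
\xrightarrow{\ \partial\ }\Lambda_G\longrightarrow\Q\longrightarrow0
\end{equation}
is exact, where \(\partial(a_1,\ldots,a_d)=\sum_ia_i(x_i-1)\).
\end{lemma}
\begin{proof}
By \cite{quillengraded}, the associated graded algebra of \(\Lambda_H\) is the enveloping algebra of \(\bigoplus_n(\gamma_nH/\gamma_{n+1}H)\otimes\Q\). It is a domain by the Poincar\'e--Birkhoff--Witt theorem, and hence so is \(\Lambda_H\).

The algebra \(\Lambda_F\) consists of the noncommutative power series in the \(x_i-1\). Let \(\mathfrak m\) be its maximal ideal, and let \(\mathfrak r\) be the closed ideal generated by \(r-1\). Then \(\Lambda_G=\Lambda_F/\mathfrak r\) and \(\Lambda_G^d=\mathfrak m/\mathfrak{rm}\). Thus \(\ker\partial=\mathfrak r/\mathfrak{rm}\), which is topologically generated by \(r-1\) as a left module. Continuous maps of linearly compact spaces have closed images, so \(\ker\partial=\Lambda_GD_G(r)\).

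By Magnus's theorem, the series \(r-1\) is nonzero. If its order is \(n\), some Fox derivative of \(r\) has order \(n-1\). That derivative lies outside \(\mathfrak r\subseteq\mathfrak m^n\). So the row is nonzero, and the first map in \eqref{resolution} is injective because \(\Lambda_G\) is a domain.
\end{proof}

\subsection{Passage to a normal subgroup}
\begin{proof}[Proof of Theorem~\ref{criterion}]
Put \(G=G_r\); here \(r\ne1\), since \(D_H(r)\ne0\). Clearly \(\tau(M)\subseteq\tau(G)\), and \(\tau(G)\subseteq M\) because \(\tau(H)=1\). Let \(K=\ker(\widehat G\to\widehat H)\). It suffices to show that every \(m\in M\setminus\tau(M)\) has nontrivial image in \(K(\Q)\).

The cover of the presentation complex corresponding to \(M\) has rational chain complex \(\Q H\to(\Q H)^d\to\Q H\). Therefore
\[
H_1(M;\Q)=\frac{\ker\bigl((\Q H)^d\to\Q H\bigr)}{\Q H\,D_H(r)}.
\]
By saturation, this space injects into
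\[
W=\frac{\ker(\Lambda_H^d\to\Lambda_H)}{\Lambda_HD_H(r)}.
\]
Since \(D_H(r)\ne0\) and \(\Lambda_H\) is a domain, the operator \(\lambda\mapsto\lambda D_H(r)\) on \(\Lambda_H\) is injective. Lemma~\ref{shapiro} now gives two facts:
\begin{enumerate}[label=(\roman*)]
\item \(H^2(K;\Q)=0\);
\item if \(m_1,\ldots,m_s\in M\) are linearly independent in \(H_1(M;\Q)\), some homomorphism \(K\to\mathbb G_a^s\) sends them to the standard basis.
\end{enumerate}

Choose \(n\) with \(m\in\bar\gamma_nM\setminus\bar\gamma_{n+1}M\), and choose \(e\ge1\) with \(m^e\in\gamma_nM\). The class of \(m^e\) in \((\gamma_nM/\gamma_{n+1}M)\otimes\Q\) is nonzero. The graded Lie algebra of \(M\) is generated in degree one. So this class is the value of a nonzero homogeneous Lie polynomial \(P\) of degree \(n\) on elements \(m_1,\ldots,m_s\) as in (ii).

Let \(U\) be the unipotent group whose Lie algebra is free nilpotent of class \(n\) on \(\xi_1,\ldots,\xi_s\). It is obtained from its abelianization \(\mathbb G_a^s\) by successive central extensions with kernel \(\mathbb G_a\). The obstruction to lifting a homomorphism from \(K\) through such an extension lies in \(H^2(K;\Q)\). By (i), the homomorphism in (ii) lifts to \(\psi:K\to U\). On graded Lie algebras, the resulting map \(M\to U(\Q)\) sends \(m_i\) to \(\xi_i\). It therefore sends the class of \(m^e\) to \(P(\xi_1,\ldots,\xi_s)\ne0\). Hence \(\psi(m)\ne1\).
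\end{proof}

\subsection{Saturation for commutator relators}
\begin{lemma}\label{ownrow}
If \(u\ne1\) and \(H=G_u\) satisfies \(\tau(H)=1\), then \(D_H(u)\) is saturated.
\end{lemma}
\begin{proof}
The row is nonzero by Lemma~\ref{domain}. Suppose that \(\lambda D_H(u)\in(\Q H)^d\). This vector is killed by \(\partial\), so it is a one-cycle in the universal cover of the presentation complex of \(H\). It is therefore a boundary: \(\lambda D_H(u)=\mu D_H(u)\) with \(\mu\in\Q H\). Since \(\Lambda_H\) is a domain, \(\lambda=\mu\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{step}]
Put \(H=G_u\). As \(u=1\) in \(H\), the product rule gives
\[
D_H([u,v])=(v^{-1}-1)\,D_H(u).
\]
Both factors are nonzero, and hence so is the product. Suppose that \(\lambda D_H([u,v])\in(\Q H)^d\). By Lemma~\ref{ownrow}, \(\lambda(v^{-1}-1)\in\Q H\). Lemma~\ref{cosets}, applied to \(v^{-1}\), gives \(\mu\in\Q H\) with \(\lambda(v^{-1}-1)=\mu(v^{-1}-1)\). Cancelling in \(\Lambda_H\) gives \(\lambda=\mu\). The row is thus saturated, and Theorem~\ref{criterion} applies.
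\end{proof}

\section{Free kernels and left-normed commutators}\label{free}
A group with \(\tau(H)=1\) is locally indicable: each nontrivial finitely generated subgroup has a nontrivial torsion-free nilpotent quotient, and so maps onto \(\Z\). We use this to show that certain kernels in Theorem~\ref{step} are free.

\subsection{Ordering the two-cells}
Let \(A\) be a finite nonempty family of elements of a group \(H\), with repetitions allowed. Call \(A\) \emph{collapsible} if \(H\) has a well-ordering \(\prec\) with the following property: for each \(h\in H\), some \(a\in A\) of multiplicity one satisfies
\[
ha\notin h'A\qquad\text{for all }h'\prec h.
\]
Left and right translates of a collapsible family are collapsible. The symbol \(\sqcup\) denotes the union of families with multiplicities added.

\begin{lemma}\label{layers}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let \(A\) lie in a subgroup \(H_0\le H\), and let \(\varphi:H_0\to\Z\) be a homomorphism. Let \(A^+\) and \(A^-\) be the subfamilies on which \(\varphi\) is largest and smallest. If both are collapsible, so is \(A\).
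\item Let \(H\) be locally indicable, let \(B\) be a finite nonempty family without repetitions, and let \(1\ne v\in H\). Then \(B\) and \(B\sqcup vB\) are collapsible.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since \(hA\subseteq hH_0\), the left cosets of \(H_0\) can be ordered separately. By translation it suffices to order \(H_0\). Arrange the layers \(\varphi^{-1}(n)\) in the order
\[
n=0,1,2,\ldots,\quad\text{followed by}\quad n=-1,-2,\ldots.
\]
Within a layer, use the well-ordering for \(A^+\) if \(n\ge0\), and the one for \(A^-\) if \(n<0\).

Suppose that \(\varphi(h)=n\ge0\), and let \(a\in A^+\) be the element provided for \(h\). It has multiplicity one in \(A\), and \(\varphi(ha)=n+\max\varphi(A)\). No translate \(h'A\) from an earlier layer reaches this value. A translate from the same layer reaches it only on \(h'A^+\), which avoids \(ha\) when \(h'\prec h\). For \(n<0\), argue with the minimum.

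(ii) We use induction on \(|B|\). After a right translation, \(1\in B\). A singleton is collapsible. If \(|B|>1\), an epimorphism \(\langle B\rangle\to\Z\) is nonconstant on \(B\). Then \(B^\pm\) are smaller than \(B\), and (i) applies.

For \(A=B\sqcup vB\), take an epimorphism \(\varphi:\langle B,v\rangle\to\Z\). If \(\varphi(v)\ne0\), the families \(A^\pm\) are left translates of \(B^\pm\), and so are collapsible. If \(\varphi(v)=0\), then \(\varphi\) is nonconstant on \(B\), and \(A^\pm=B^\pm\sqcup vB^\pm\) are collapsible by induction. In both cases (i) applies.
\end{proof}

Let \(H\) be a quotient of \(F\), let \(z\in X\), and let \(w\) be a word, not necessarily reduced, that is trivial in \(H\). It describes a loop at \(1\) in the Cayley graph of \(H\). Write \(E_z(w)\) for the family containing one copy of \(h\) for each time this loop crosses the \(z\)-edge from \(h\) to \(hz\), in either direction.

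\begin{lemma}\label{collapse}
If \(E_z(w)\) is collapsible, then \(\ker(G_w\to H)\) is free.
\end{lemma}
\begin{proof}
The kernel is the fundamental group of the complex \(Y\) obtained from the Cayley graph of \(H\) by attaching a two-cell \(\sigma_h\) along \(w\) at each vertex \(h\). The \(z\)-edges on \(\partial\sigma_h\) are indexed by \(hE_z(w)\). By hypothesis the cells can be well-ordered so that each \(\sigma_h\) crosses some edge \(e_h\) exactly once, and no earlier cell crosses \(e_h\).

Let \(Y_0\) be the Cayley graph with the interiors of all the \(e_h\) removed. Adjoin the pairs \((e_h,\sigma_h)\) in order. When \((e_h,\sigma_h)\) is reached, all other edges of \(\partial\sigma_h\) are present, so this step is an elementary expansion. Homotopy groups commute with the unions at limit stages. Hence \(Y_0\to Y\) is a weak equivalence, and \(\pi_1Y\) is free.
\end{proof}

We shall use Weinbaum's theorem \cite{weinbaum}: no nonempty proper subword of a cyclically reduced word \(u\) is trivial in \(G_u\). The loop of \(u\) in the Cayley graph of \(G_u\) is thus simple, so \(E_z(u)\) has no repetitions.

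\begin{proof}[Proof of Theorem~\ref{characterization}]
If \(\tau(G_r)=1\), the two conditions follow from Lemma~\ref{ownrow} and Weinbaum's theorem. Conversely, assume them, and let \(z\) occur in \(r\). The loop of \(r\) in the Cayley graph of \(H\) is simple. By Lemmas~\ref{layers} and~\ref{collapse}, the group \(M=\tau(G_r)\) is free. Theorem~\ref{criterion} gives \(\tau(G_r)=\tau(M)=1\).
\end{proof}

\subsection{A generator absent from one entry}
\begin{proposition}\label{private}
Let \(u\) be cyclically reduced, and suppose that some generator \(z\) occurs in \(u\) but not in \(v\). If \(\tau(G_u)=1\) and \(v\) is not a proper power in \(G_u\), then \(\tau(G_{[u,v]})=1\).
\end{proposition}
\begin{proof}
In \(H=G_u\) we have
\[
E_z(u^{-1}v^{-1}uv)=E_z(u)\sqcup v^{-1}E_z(u).
\]
This family is collapsible by Weinbaum's theorem and Lemma~\ref{layers}(ii). The kernel of \(G_{[u,v]}\to G_u\) is therefore free, and Theorem~\ref{step} applies.
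\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
We may assume \(r\ne1\). Let \(z\) occur once in the bracket \(r\), and let \(F_0\) be generated by \(X\setminus\{z\}\). The subbrackets containing \(z\) have values
\[
s_0=z,\qquad s_j=[s_{j-1},v_j]^{\pm1}\quad(1\le j\le k),\qquad s_k=r,
\]
where each \(v_j\in F_0\) is a generator or a nontrivial commutator. A nontrivial commutator in a free group is not a proper power \cite{schutzenberger}. Killing \(z\) retracts \(G_{s_{j-1}}\) onto \(F_0\), so \(v_j\) is not a proper power in \(G_{s_{j-1}}\).

Each \(s_j\) is conjugate by an element of \(F_0\) to a cyclically reduced word involving \(z\). This is clear for \(j=0\). For the inductive step write \(s_{j-1}=asb\), where \(a,b\in F_0\) and the reduced word \(s\) begins and ends with \(z^{\pm1}\). Then
\[
b\,[s_{j-1},v_j]\,b^{-1}=s^{-1}\,(a^{-1}v_j^{-1}a)\,s\,(bv_jb^{-1}).
\]
The two factors in parentheses are nontrivial elements of \(F_0\). Once they are reduced, the whole word is cyclically reduced.

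After conjugating both entries of \([s_{j-1},v_j]\) by an element of \(F_0\), we can thus apply Proposition~\ref{private}. Since \(G_{s_0}\) is free, induction gives \(\tau(G_r)=1\).
\end{proof}

\subsection{Left-normed commutators}
\begin{proof}[Proof of Theorem~\ref{main}(b)]
Put \(c_k=[t_1,\ldots,t_k]\). We may assume \(t_1\ne t_2\), since otherwise the group is free. The cases \(k\le2\) are covered by (c). Suppose that \(k\ge2\) and that \(H=G_{c_k}\) satisfies \(\tau(H)=1\). Write \(t=t_k\) and \(x=t_{k+1}\). The abelianization of \(H\) is \(\Z^d\), so \(x\) is not a proper power in \(H\).

We first determine the reduced form of \(c_k\). Inductively, the reduced word of \(c_{k-1}\) ends in a positive letter and is not a power of \(t\). Write it as \(t^ast^b\), where \(b\ge0\) and \(s\) is nonempty and neither begins nor ends with \(t^{\pm1}\). Then
\[
c_k=t^{-b}ut^b,\qquad u=s^{-1}t^{-1}st.
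\]
The word \(u\) is cyclically reduced. The word \(t^{-b}ut^b\) is reduced, ends in \(t\), and involves at least two generators, which continues the induction on the reduced form.

Suppose that a generator outside \(\{t,x\}\) occurs in \(u\); this always happens if \(x=t\). Then Proposition~\ref{private} applies to the conjugate \([u,t^bxt^{-b}]\) of \(c_{k+1}\).

Otherwise \(x\ne t\), and \(u\) involves exactly these two generators. The family \(C=E_t(t^{-b}ut^b)\) in \(H\) consists of two copies of each of \(t^{-1},\ldots,t^{-b}\), together with \(B=t^{-b}E_t(u)\). The family \(B\) has no repetitions. It contains \(t^{-b-1}\), contributed by the last letter of \(u\).

Let \(\alpha,\beta:H\to\Z\) be the exponent sums in \(x\) and \(t\), respectively. The word \(u\) has a subword \(t^{-1}x^nt^{\pm1}\) with \(n\ne0\), so some \(h\in B\) has \(\alpha(h)\ne0\). Choose a nonzero integer \(N\) such that \(\varphi=\beta+N\alpha\) is positive at \(h\). Then
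\[
\varphi(t^{-b-1})<\varphi(t^{-j})<\varphi(h)\qquad(1\le j\le b).
\]
So the extreme subfamilies \(C^\pm\) for \(\varphi\) are subfamilies of \(B\). Now
\[
A=E_t([c_k,x])=C\sqcup x^{-1}C,\qquad\varphi(x)=N\ne0,
\]
and hence \(A^\pm\) are left translates of \(C^\pm\). They are collapsible by Lemma~\ref{layers}(ii), so \(A\) is collapsible by Lemma~\ref{layers}(i). Lemma~\ref{collapse} and Theorem~\ref{step} give \(\tau(G_{c_{k+1}})=1\).
\end{proof}

\section{Basic commutators}\label{hall}
\subsection{Eliminating the least generator}
Let \(L(X)=\bigoplus_kL_k\) be the free Lie ring on \(X\), so that \(L_k\cong\gamma_kF/\gamma_{k+1}F\). Write \(\bar s\) for the Lie element defined by a bracket \(s\).

\begin{lemma}\label{elimination}
Let \(c\) be a Hall bracket of length at least two. Its least subbracket is a letter \(x\). For \(y\in X\setminus\{x\}\), put \(y_0=y\) and \(y_{j+1}=[y_j,x]\).
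\begin{enumerate}[label=\textup{(\roman*)}]
\item The bracket \(c\) is obtained by substitution from a shorter Hall bracket \(c'\) on the symbols \(y_j\).
\item The Lie elements of the distinct subbrackets of \(c\) form part of a \(\Z\)-basis of \(L(X)\).
\end{enumerate}
\end{lemma}
\begin{proof}
By (H1), the least subbracket is a letter and is never a left entry. If \([s,x]\) is a subbracket, (H2) shows that \(s\) is a letter or has the form \([s',x]\). Thus every occurrence of \(x\) lies in a subbracket \(y_j\). Replace the maximal occurrences of the \(y_j\) by letters. The result \(c'\) is shorter than \(c\). Its subbrackets correspond injectively to subbrackets of \(c\), and the inherited order satisfies (H1) and (H2).

For (ii), Lazard's elimination theorem \cite[Chapter~0]{reutenauer} gives \(L(X)=\Z x\oplus L'\), where \(L'\) is the free Lie ring on the elements \(\bar y_j\). The subbrackets of \(c\) are \(x\), some of the \(y_j\), and the subbrackets of \(c'\) of length at least two. By induction on length, the last of these form part of a basis of \([L',L']\). The assertion follows.
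\end{proof}

\begin{lemma}\label{nonpower}
A Hall bracket is not a proper power in \(F\). If \(u\) and \(v\) are distinct subbrackets of a Hall bracket and \(v\) is no longer than \(u\), then \(v\) is not a proper power in \(G_u\).
\end{lemma}
\begin{proof}
Let \(k\) be the length of \(v\). The lower central factors of \(G_u\) in degrees \(i<k\) are the torsion-free groups \(L_i\). Hence any root of \(v\) lies in \(\gamma_kG_u\). The factor in degree \(k\) is \(L_k\) if \(u\) is longer than \(v\), and is \(L_k/\Z\bar u\) otherwise. By Lemma~\ref{elimination}(ii), \(\bar v\) is part of a basis of this factor, so \(v\) has no proper root. The same argument applies in \(F\).
\end{proof}

\subsection{The splitting and the induction}
We need two classical results. A group acting on a tree without inversions and with trivial edge stabilizers is a free product of vertex stabilizers and a free group \cite[Chapter~I, \S5]{serre}. A free product of residually torsion-free nilpotent groups is residually torsion-free nilpotent \cite{malcev}.

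\begin{proof}[Proof of Theorem~\ref{main}(a)]
We use induction on the length of the Hall bracket \(c\), for all finite alphabets at once. If \(c\) is a letter, \(G_c\) is free. Otherwise take \(x\) and \(c'\) as in Lemma~\ref{elimination}. If \(c'\) is a letter, then \(c=[y,x,\ldots,x]\), and part (b) applies. We may therefore assume that \(c=[u,v]\) and \(c'=[u',v']\).

\emph{The splitting.} Let \(n\ge1\) be the largest subscript of a letter occurring in \(c'\). With \(y\) ranging over \(X\setminus\{x\}\), put
\[
G_1=\langle y_j\ (0\le j\le n)\mid c'\rangle,
\]
and let \(\Phi\) be free on the \(y_j\) with \(0\le j<n\). By induction, \(\tau(G_1)=1\).

Killing all letters with subscript \(n\) kills \(c'\), and so defines \(\rho:G_1\to\Phi\). Consider the subgroups
\[
A=\langle y_j: j<n\rangle,\qquad B=\langle y_jy_{j+1}:j<n\rangle
\]
of \(G_1\). The map \(\rho\) sends the listed generators of \(A\) to the given basis of \(\Phi\). It sends those of \(B\) to the elements
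\[
y_0y_1,\ \ldots,\ y_{n-2}y_{n-1},\ y_{n-1},
\]
which also form a basis. Hence \(A\) and \(B\) are free on the listed generators, and \(\rho\) maps each isomorphically onto \(\Phi\). Eliminating the \(y_j\) with \(j>0\) shows that
\begin{equation}\label{hnn}
G_c=\langle G_1,x\mid y_j^{\,x}=y_jy_{j+1}\ (j<n)\rangle.
\end{equation}
This is an HNN extension with associated subgroups \(A\) and \(B\). The map \(\rho\) extends to an epimorphism
\[
G_c\longrightarrow P=\Phi\rtimes\langle x\rangle
\]
that is injective on \(A\) and on \(B\).

\emph{The quotient.} At least one of \(u',v'\) contains a letter with subscript \(n\). Interchanging \(u\) and \(v\) only inverts the relator. We may thus name the two entries so that \(u'\) contains such a letter and, if \(v'\) does too, so that \(v\) is no longer than \(u\). Then \(u\) is trivial in \(P\), and the epimorphism factors as
\[
G_c\longrightarrow G_u\longrightarrow P.
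\]
Since \(u\) is a shorter Hall bracket, \(\tau(G_u)=1\) by induction.

The element \(v\) is not a proper power in \(G_u\). If \(v'\) contains a letter with subscript \(n\), this is Lemma~\ref{nonpower}. Otherwise the image of \(v\) in \(P\) is the Hall bracket \(v'\) on the basis of \(\Phi\). Any root of it in \(P\) lies in \(\Phi\), because \(P/\Phi\cong\Z\). By Lemma~\ref{nonpower} it has no proper root there.

\emph{The kernel.} Let \(M=\ker(G_c\to G_u)\). This normal subgroup is trivial in \(P\), so it meets every conjugate of \(A\) and \(B\) trivially. It therefore acts with trivial edge stabilizers on the Bass--Serre tree of \eqref{hnn}. Thus \(M\) is a free product of a free group and subgroups of conjugates of \(G_1\). All these factors are residually torsion-free nilpotent, so \(\tau(M)=1\). Theorem~\ref{step} gives \(\tau(G_c)=1\).
\end{proof}

\begin{remark}
The entry that is killed need not be the left one. For the basic commutator \(c=[[y,x,y],[y,x,x]]\), we have \(c'=[[y_1,y_0],y_2]\). The proof passes to the hydra group \(\langle x,y\mid[y,x,x]\rangle\), and the vertex group is \(\langle y_0,y_1,y_2\mid[y_1,y_0,y_2]\rangle\).
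\end{remark}

\appendix
\section{Two facts about prounipotent completion}
\subsection{Cohomology of the kernel}
Cohomology of a prounipotent group means cohomology in the category of rational modules \cite{lubmagid}. In particular, \(H^1(K;\Q)\) is the space of homomorphisms \(K\to\mathbb G_a\), and \(H^2(K;\Q)\) classifies central extensions of \(K\) by \(\mathbb G_a\).

\begin{lemma}\label{shapiro}
Let \(G=G_r\) with \(r\ne1\), let \(H=G/M\), and let \(K=\ker(\widehat G\to\widehat H)\). Then \(H^i(K;\Q)\) is the continuous dual of the \(i\)th homology of the complex
\[
\Lambda_H\xrightarrow{\lambda\mapsto\lambda D_H(r)}\Lambda_H^d\xrightarrow{\ \partial\ }\Lambda_H,
\]
placed in degrees \(2,1,0\). The pairing of \(H^1(K;\Q)\) with \(H_1(M;\Q)\) is induced by the map \(\Q H\to\Lambda_H\).
\end{lemma}
\begin{proof}
Continuous duality is exact on linearly compact spaces. Dualizing \eqref{resolution} gives an exact sequence
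\[
0\longrightarrow\Q\longrightarrow\OO(\widehat G)\longrightarrow\OO(\widehat G)^d
\longrightarrow\OO(\widehat G)\longrightarrow0
\]
of rational modules under left translation. The epimorphism \(\widehat G\to\widehat H\) has a section as a map of schemes, obtained by exponentiating a continuous linear section on Lie algebras. Hence
\(\OO(\widehat G)\cong\OO(K)\otimes\OO(\widehat H)\)
as a \(K\)-module, with trivial action on the second factor. This module is injective, and its invariants are \(\OO(\widehat H)\). Taking invariants proves the first assertion.

The chain complex \(\Q G\to(\Q G)^d\to\Q G\) of the universal cover of the presentation complex is the beginning of a free resolution of \(\Q\) over \(\Q M\). It maps \(M\)-equivariantly to \eqref{resolution}, over the identity of \(\Q\). This chain map therefore computes the restriction from \(K\) to \(M\) in degree one. On coinvariants it is induced by \(\Q H\to\Lambda_H\).
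\end{proof}

\subsection{Separation of cyclic cosets}
\begin{lemma}\label{cosets}
Let \(H\) be finitely generated with \(\tau(H)=1\). Let \(v\in H\) be either the identity or an element that is not a proper power. If the image of \(a\in\Q H\) lies in \(\Lambda_H(v-1)\), then \(a\in\Q H(v-1)\). In particular, taking \(v=1\), the map \(\Q H\to\Lambda_H\) is injective.
\end{lemma}
\begin{proof}
Modulo \(\Q H(v-1)\), write \(a=\sum_ia_ih_i\), where \(a_i\in\Q\) and the cosets \(h_i\langle v\rangle\) are distinct. We must show that every \(a_i\) is zero.

Regard \(H\) as a subgroup of \(\widehat H(\Q)\). If \(h\in H\) and \(\log h\in\Q\log v\), then \(h\in\langle v\rangle\). This is clear for \(v=1\). Otherwise write \(h=v^{k/l}\), with \(k,l\) coprime and \(l\ge1\). Then \(v^{1/l}\in\langle h,v\rangle\subseteq H\), which forces \(l=1\).

Consequently \(\log(h_i^{-1}h_j)\notin\Q\log v\) for \(i\ne j\). These finitely many conditions persist in some finite-dimensional unipotent quotient \(U\) of \(\widehat H\). Let \(V\le U\) be the Zariski closure of the image of \(\langle v\rangle\). The cosets \(h_iV\) are then distinct.

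Choose a chain of subalgebras from the Lie algebra of \(V\) to that of \(U\), each of codimension one in the next. The corresponding coordinates of the second kind identify \(U\) with \(\mathbb A^m\times V\) as a right \(V\)-variety. So for each \(i\) there is a right \(V\)-invariant regular function \(f_i\) on \(U\) with \(f_i(h_j)=\delta_{ij}\). As a continuous functional on \(\Lambda_H\), it vanishes on \(\Q H(v-1)\), and hence on \(\Lambda_H(v-1)\). Therefore \(a_i=f_i(a)=0\).
\end{proof}

\end{document}
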